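\documentclass[aps,pre,10pt]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title{Sharp collapse times for the discrete nonlinear Schr\"odinger equation with gain and loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain sharp bounds for the collapse time of the cubic discrete nonlinear Schr\"odinger equation with nonlinear gain and linear gain or loss. Unlike the known bounds, they account for the coupling between sites. The upper bound depends only on the initial power in a window, holds for all bounded data in any dimension, and has an asymptotically optimal constant. It shows that, without linear loss, every nonzero solution on the infinite chain collapses. The lower bound is optimal up to a constant factor on infinite lattices and on rings of any size. On the infinite chain, for small power $P$, the shortest collapse time without linear gain or loss has order $P^{-3/2}$, and the linear loss needed to suppress all collapse has order $P^{3/2}$. For small localized data under linear gain, we compute the collapse time up to a vanishing error. All results hold in both the focusing and the defocusing case.
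\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The discrete nonlinear Schr\"odinger (DNLS) equation is a basic model for waveguide arrays and for condensates in optical lattices \cite{Kev}. Its Hamiltonian version conserves the power, so its finite-power solutions are global. Nonlinear gain destroys this conservation law and makes finite-time collapse possible. The simplest model of this effect is
\begin{equation}\label{dnls}
\rmi\dot\psi_n-sk(\Delta\psi)_n+|\psi_n|^2\psi_n=\rmi\gamma\psi_n+\rmi\delta|\psi_n|^2\psi_n,\qquad \psi(0)=\psi^0 .
\end{equation}
Here $\Delta$ is the nearest-neighbor Laplacian, $k>0$ is the coupling, $\delta>0$ is the nonlinear gain, and $\gamma\in\bbR$ is the linear gain or loss. The lattice is focusing for $s=-1$ and defocusing for $s=1$.

Let $P=\sum_n|\psi^0_n|^2$ be the initial power and $\Tm$ the maximal existence time. In one dimension, Fotopoulos, Karachalios, Koukouloyannis and Vetas \cite{FKKV} proved that the collapse time obeys
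\begin{equation}\label{old}
\frac1{2\delta P}\le\int_0^{\Tm}e^{2\gamma t}\,dt\le\frac{N}{2\delta P}.
\end{equation}
Their upper bound concerns a periodic lattice of $N$ sites, and their lower bound Dirichlet or vanishing boundary conditions. They also proposed $\gamma^*=-\delta P/N$ as the value separating collapse from decay. Related energy estimates for finite Ginzburg--Landau lattices are given in \cite{KNY,HKC}. Neither side of \eqref{old} involves $k$, and the upper bound is lost as $N\to\infty$.

For the continuous equation on $\bbR^d$ with an amplifying nonlinearity $|u|^\alpha u$, Cazenave, Correia, Dickstein and Weissler \cite{CCDW} showed that all nonzero solutions blow up, in finite \emph{or infinite} time, if $\alpha<2/d$. The cubic equation on the line is the borderline case. There, Sunagawa \cite{Sun} proved a lower bound for the lifespan, and Kita \cite{Kita} constructed small solutions that blow up. On the lattice, we know of no earlier upper bound for general finite-power data on $\bbZ$, and of no sharp estimate that accounts for dispersion.

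The paper is arranged as follows. Section~\ref{sec2A} gives the setting and a lemma that turns approximate solutions into exact ones. In Section~\ref{sec2B1} we show that, for data with power $P$ in a window of $m$ sites, the number $N$ in \eqref{old} can be replaced by the width $m+4kt$ of the light cone. The resulting bound is asymptotically exact for wide windows, uniformly in $k$, $\gamma$ and the time. Its proof combines a localized power, as in \cite{CCDW}, with a propagation estimate of Lieb--Robinson type \cite{LR}. The proof of optimality uses a lattice version of the profiles of long-range scattering \cite{Oz,Sun,Kita}.

In Section~\ref{sec2B2} we determine, up to constants, the least power that can collapse by a given time. The lower bound rests on an $L^4$ estimate, which follows from \cite{SK} on $\bbZ^d$ and is proved on rings by the counting method of \cite{Bou}. The solutions that attain it are built by the iterated ODE ansatz of Cazenave, Martel and Zhao \cite{CMZ} and Cazenave, Han and Martel \cite{CHM}. We apply that ansatz at the inflection point of the lattice dispersion relation, with estimates uniform in the parameters.

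Section~\ref{sec3} gives the exact asymptotics of the collapse time for small localized data when $\gamma>0$, and Section~\ref{sec4} lists what remains open. All proofs are in Appendix~\ref{proofs}.

\section{Finite-time collapse}\label{sec2}

\subsection{Local existence and backward construction of solutions}\label{sec2A}

We work on $\bbZ^d$, $d\ge1$, or on the ring $\bbZ_N=\bbZ/N\bbZ$, with the unweighted norms $\|\cdot\|_p$ of $\ell^p$. A solution on the ring is a bounded solution on $\bbZ$. A solution with Dirichlet conditions $\psi_0=\psi_N=0$ extends, by odd reflection, to a solution on $\bbZ_{2N}$ with twice the power. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\delta$ and $d$.

Put $H=\Delta+2d$, so that $(Hv)_n$ is the sum of $v$ over the neighbors of $n$. The substitution $\psi=e^{(\gamma+2\rmi sdk)t}v$ gives
\begin{equation}\label{veq}
\dot v=-\rmi skHv+\lambda g(t)\cN(v),\qquad \lambda=\delta+\rmi,\quad g(t)=e^{2\gamma t},\quad \cN(v)=|v|^2v .
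\end{equation}
The right-hand side is Lipschitz on bounded subsets of $\ell^\infty$ and of $\ell^2$. Hence there is a unique maximal solution, and $\|v(t)\|_\infty\to\infty$ as $t\uparrow\Tm$ if $\Tm<\infty$. For data in $\ell^2$,
\begin{equation}\label{bal}
\frac{d}{dt}\|v\|_2^2=2\delta g\|v\|_4^4\le2\delta g\|v\|_\infty^2\|v\|_2^2 .
\end{equation}
Thus the maximal times in $\ell^2$ and $\ell^\infty$ agree, and $\ell^2$ solutions are global backward in time. The next lemma exploits this through the backward compactness argument of \cite{Merle,CMZ}. It needs no smallness assumption.

\begin{lemma}\label{shadow}
Let $K=3|\lambda|+9|\lambda|^2/(4\delta)$, $0<T\le\infty$ and $V\in C^1([0,T),\ell^2)$. Set $R=\dot V+\rmi skHV-\lambda g\cN(V)$, and assume that
\[
E:=\int_0^T\exp\Big(K\int_0^tg\|V\|_\infty^2\,dt'\Big)\|R(t)\|_2\,dt<\infty .
\]
Then \eqref{veq} has a solution $v\in C^1([0,T),\ell^2)$ with $\|v(t)-V(t)\|_2\le E$ for all $t\in[0,T)$.
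\end{lemma}

\subsection{Sharp estimates on the collapse time}

\subsubsection{Upper bound for bounded initial conditions}\label{sec2B1}

Let $I\subset\bbZ^d$ be a cube of $m^d$ sites, and define
\[
P_I=\sum_{n\in I}|\psi_n^0|^2,\qquad
\Lambda_m(T)=\int_0^T\frac{e^{2\gamma t}\,dt}{(m+4kt)^d},\qquad
\beta_m=\Big(1+\frac1m\Big)\Big(1+\frac{2(1+\ln m)}{\sqrt m}\Big).
\]
Note that $\beta_1=6$ and that $\beta_m\to1$ as $m\to\infty$.

\begin{theorem}\label{upper}
Let $\psi^0\in\ell^\infty(\bbZ^d)$ and $P_I>0$. Then
\begin{equation}\label{cone}
2\delta P_I\,\Lambda_m(\Tm)\le\beta_m^d .
\end{equation}
In particular, the solution collapses in finite time if $2\delta P_I\Lambda_m(\infty)>\beta_m^d$.
\end{theorem}

To state the optimality of \eqref{cone}, let $P^+(m,T)$ be the supremum of $P_I$ over all $\psi^0\in\ell^2(\bbZ^d)$ with $\Tm\ge T$.

\begin{theorem}\label{sharp}
There are numbers $\alpha_m>0$, depending only on $m,\delta,d$, with $\alpha_m\to1$ as $m\to\infty$, such that
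\[
\alpha_m\le2\delta\,\Lambda_m(T)\,P^+(m,T)\le\beta_m^d
\]
for all $m\ge1$, $k>0$, $\gamma\in\bbR$ and all $T\in(0,\infty]$ with $\Lambda_m(T)<\infty$.
\end{theorem}

Evaluating $\Lambda_m$ gives the following consequences.

\begin{corollary}\label{cor1}
(i) If $\gamma>0$, or if $\gamma=0$ and $d=1$, every nonzero bounded initial condition leads to finite-time collapse. In the second case
\begin{equation}\label{expb}
\Tm\le\frac m{4k}\left[\exp\Big(\frac{2k\beta_m}{\delta P_I}\Big)-1\right],
\end{equation}
and the factor $2$ in the exponent cannot be lowered.

(ii) If $d=1$, each nonzero bounded initial condition also leads to collapse for all sufficiently small losses $\gamma<0$.

(iii) If $d\ge2$ and $\gamma=0$, then $P^+(m,\infty)\sim2k(d-1)m^{d-1}/\delta$ as $m\to\infty$. In particular, nonzero global solutions exist.
\end{corollary}

\begin{remark}\emph{
Theorem~\ref{upper} contains the upper bound in \eqref{old}. For $N$-periodic data and $m$ a multiple of $N$ we have $P_I=mP/N$, while $m\Lambda_m(T)\to\int_0^Te^{2\gamma t}dt$ as $m\to\infty$. Keeping $m$ fixed gives instead a bound independent of $N$, for periodic and Dirichlet conditions alike.}
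\end{remark}

\subsubsection{Lower bound for initial conditions of finite power}\label{sec2B2}

The slowest spreading wave packets have wavenumber $\pm\pi/2$ in each direction. Their width at time $\theta$ has order $(1+k\theta)^{1/3}$. This leads us to define
\[
\cV(\theta)=(1+k\theta)^{\min\{d,3\}/3}\quad\text{on }\bbZ^d,\qquad
\cV(\theta)=\min\{N,(1+k\theta)^{1/3}\}\quad\text{on }\bbZ_N .
\]

\begin{lemma}\label{L4}
On $\bbZ^d$ and on $\bbZ_N$, for all $\theta>0$ and $f\in\ell^2$,
\[
\int_0^\theta\|e^{\pm\rmi ktH}f\|_4^4\,dt\le C\,\frac{\theta}{\cV(\theta)}\,\|f\|_2^4 .
\]
\end{lemma}

For $0<T<\infty$, let $P^-(T)$ be the infimum of $P=\|\psi^0\|_2^2$ over all data with $\Tm\le T$.

\begin{theorem}\label{lower}
Let $\theta=\min\{T,1/|\gamma|\}$ and $\gamma_+=\max\{\gamma,0\}$. On $\bbZ^d$ and on $\bbZ_N$,
\begin{equation}\label{least}
c\,e^{-2\gamma_+T}\,\frac{\cV(\theta)}\theta\le P^-(T)\le C\,e^{-2\gamma_+T}\,\frac{\cV(\theta)}\theta ,
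\end{equation}
with constants independent of $T,k,\gamma$ and $N$. Moreover, if $\gamma<0$ and $P\le c|\gamma|\cV(1/|\gamma|)$, the solution is global and $\|\psi(t)\|_2^2\le2Pe^{2\gamma t}$.
\end{theorem}

\paragraph{The shortest collapse time and the critical linear loss.}
In one dimension both quantities are governed by the time scale
\[
T_P=\frac1P\min\Big\{N,\sqrt{1+k/P}\Big\},
\]
where $N=\infty$ stands for the lattice $\bbZ$.

\begin{corollary}\label{cor2}
Consider the initial conditions of power at most $P$ on $\bbZ$ or $\bbZ_N$.

(i) For $\gamma=0$, all of them have $\Tm\ge cT_P$, and some have $\Tm\le CT_P$.

(ii) For $\gamma\le-C/T_P$, all of them decay exponentially. For $\gamma\ge-c/T_P$, some of them collapse.
\end{corollary}

By odd reflection, the lower bound in (i) and the decay in (ii) also hold for Dirichlet conditions.

\begin{remark}\emph{
For $P\ll k$ on $\bbZ$, Corollary~\ref{cor2} replaces the order $P^{-1}$ in \eqref{old} by the optimal order $k^{1/2}P^{-3/2}$. It also locates the range of validity of $\gamma^*=-\delta P/N$. If $P\le k/N^2$, then $T_P=N/P$, and $\gamma^*$ is the correct threshold, up to a constant factor, for \emph{every} initial condition. If $N\gg1$ and $P\gg k/N^2$, some data collapse under losses far stronger than $\gamma^*$. So $\gamma^*$ does not separate collapse from decay in general.}
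\end{remark}

\section{Small localized initial conditions}\label{sec3}

The preceding theorems describe the extreme collapse times over classes of data. Under linear gain we can also compute the collapse time of an individual small profile. For $\phi\in\ell^1(\bbZ^d)$, put
\[
\hat\phi_\omega=\sum_n\rmi^{-\omega\cdot n}\phi_n\quad(\omega\in\{\pm1\}^d),\qquad
\Gamma=\max_\omega|\hat\phi_\omega|,\qquad
a_*=2^{1/3}\max_{\bbR}|\Ai|,
\]
where $\Ai$ is the Airy function.

\begin{theorem}\label{airy}
Fix $\gamma,\delta,k>0$ and $\phi\in\ell^1(\bbZ^d)$ with $\Gamma>0$. For $\psi^0=\varepsilon\phi$, as $\varepsilon\downarrow0$,
\begin{equation}\label{law}
\Tm=\frac1{2\gamma}\ln\left[\frac{\gamma}{\delta\varepsilon^2\Gamma^2a_*^{2d}}\Big(\frac{2k}\gamma\ln\frac1\varepsilon\Big)^{2d/3}\right]+o(1).
\end{equation}
\end{theorem}

For $d=1$, the lower bound in \eqref{old} therefore misses the divergent term $(3\gamma)^{-1}\ln\ln(1/\varepsilon)$. The profile enters \eqref{law} only through its Fourier transform at $\pm\pi/2$.

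The localized profiles simulated in \cite{FKKV} provide examples. For $\phi_n=\sech(nh)$, Poisson summation gives
\[
\Gamma=\frac\pi h\sum_{l\in\bbZ}\sech\frac{\pi^2(4l+1)}{4h}>0 ,
\]
so \eqref{law} holds for every spacing $h>0$. For a box of $m$ sites and unit height, $\Gamma=\sqrt2\,|\sin(\pi m/4)|$, so \eqref{law} applies unless $4$ divides $m$.

\section{Conclusions}\label{sec4}

Two features of lattice dispersion fix the range of collapse times. The maximal group velocity $2k$ gives the longest survival time, which is approached by waves that fill the light cone uniformly. The inflection point of the dispersion relation gives the shortest one. On the infinite chain with $\gamma=0$ and small power, these extremes are an exponential in $1/P$ and the power $P^{-3/2}$.

Some questions remain. We have not found the best constants in \eqref{least}, nor proved that its order is optimal on a finite Dirichlet lattice. Theorem~\ref{sharp} concerns the infinite lattice only. Finally, for $\gamma=0$ and a fixed profile $\varepsilon\phi$, the order of $\Tm$ between the two extremes is not determined here.

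\appendix
\section{Proofs of the results}\label{proofs}

We write the proofs for $s=-1$ and set $\cT(t)=e^{\rmi ktH}$. On $\bbZ^d$, multiplication by $(-1)^{n_1+\dots+n_d}$ exchanges the two signs in \eqref{veq} and preserves $\Gamma$. On $\bbZ_N$ the a priori estimates do not depend on the sign. The one approximate solution needed there is first built on $\bbZ$, for the given sign, and then periodized.

\paragraph{Lemma \ref{shadow}}
\begin{proof}
For complex numbers $a$ and $w$,
\[
\cN(a+w)-\cN(a)=(2|a|^2w+a^2\bar w)+(2a|w|^2+\bar aw^2)+|w|^2w .
\]
By Young's inequality,
\[
\re\big[\lambda(\cN(a+w)-\cN(a))\bar w\big]\ge-3|\lambda||a|^2|w|^2-3|\lambda||a||w|^3+\delta|w|^4\ge-K|a|^2|w|^2 .
\]
Let $T_j\uparrow T$, and let $v^j$ solve \eqref{veq} with $v^j(T_j)=V(T_j)$. By \eqref{bal}, it exists on $[0,T_j]$. Since $H$ is self-adjoint, $w=v^j-V$ satisfies
\[
\frac12\frac d{dt}\|w\|_2^2\ge-Kg\|V\|_\infty^2\|w\|_2^2-\|R\|_2\|w\|_2,\qquad w(T_j)=0 .
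\]
Gronwall's inequality, applied backward, gives $\|w\|_2\le E$ on $[0,T_j]$.

Thus $v^j$ and $\dot v^j$ are bounded in $\ell^2$ on compact subintervals of $[0,T)$. By the Arzel\`a--Ascoli theorem, a diagonal subsequence converges at each site, locally uniformly in time. The limit $v$ solves \eqref{veq} site by site, and $\|v-V\|_2\le E$ by Fatou's lemma. The equation then shows that $v$ is locally Lipschitz, and hence $C^1$, with values in $\ell^2$.
\end{proof}

\paragraph{Theorem \ref{upper}}
\begin{proof}
We may take $I=\{1,\dots,m\}^d$. Let $\mu=m^{-1/2}$ and $f(x)=(1+e^x)^{-1}$, and define
\[
r(t)=\frac{m-1}2+\frac{\ln m}\mu+2k(1+\mu)t,\qquad
w(l,t)=f\Big(\mu\Big[\Big|l-\frac{m+1}2\Big|-r(t)\Big]\Big).
\]
Since $|f''|\le|f'|$, we have $|f'(x+y)|\le e^{|y|}|f'(x)|$. Evaluating $f'$ at the argument that defines $w(l,t)$, we obtain
\begin{equation}\label{w1}
|w(l\pm1,t)-w(l,t)|\le(e^\mu-1)|f'|\le\mu(1+\mu)|f'|=\frac{\partial_tw(l,t)}{2k}.
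\end{equation}
Also, $w(l,0)\ge(1+1/m)^{-1}$ for $1\le l\le m$. The sum of a nonnegative unimodal function over $\bbZ$ is at most its maximum plus its integral. As $f(x)\le\min\{1,e^{-x}\}$, this gives
\begin{equation}\label{w2}
\sum_lw(l,t)\le1+2r(t)+\frac2\mu\le\Big(1+\frac{2(1+\ln m)}{\sqrt m}\Big)(m+4kt).
\end{equation}

Set $w_n=\prod_{j=1}^dw(n_j,t)$ and $Q=\sum_nw_n|v_n|^2$. The weights decay exponentially, so we may differentiate term by term. The coupling contributes to $\dot Q$ the following sum over edges:
\[
2k\sum_{\{n,n'\}}(w_n-w_{n'})\,\re(\rmi\bar v_nv_{n'}).
\]
By \eqref{w1}, its modulus is at most
\[
k\sum_n|v_n|^2\sum_{|n'-n|=1}|w_n-w_{n'}|\le\sum_n\dot w_n|v_n|^2 .
\]
It is therefore absorbed by the term in which the derivative falls on the weight. By the Cauchy--Schwarz inequality,
\[
\dot Q\ge2\delta g\sum_nw_n|v_n|^4\ge\frac{2\delta g\,Q^2}{\sum_nw_n}.
\]
Dividing by $Q^2$ and integrating, we find
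\[
2\delta\int_0^{\Tm}\frac{g\,dt}{\sum_nw_n}\le\frac1{Q(0)}\le\frac{(1+1/m)^d}{P_I}.
\]
Together with \eqref{w2}, this is \eqref{cone}.
\end{proof}

\paragraph{Theorem \ref{sharp}}
\begin{proof}
Only the lower bound remains to be proved. Take $I=\{1,\dots,m\}^d$. Fix $\eta\in(0,1)$ and $\chi\in C_c^\infty((-1,1)^d)$ with $0\le\chi\le1$ and $\int\chi^2\ge2^d(1-\eta)$. In this proof constants may also depend on $\eta$ and $\chi$. Define
\[
\rho=\frac m2+2kt,\qquad y_j=\frac{n_j-(m+1)/2}\rho,\qquad
\sigma(x)=x\arcsin x+\sqrt{1-x^2},\qquad \Phi=\rho\sum_j\sigma(y_j).
\]
Let $V_n=\rho^{-d/2}A(t,y)e^{\rmi\Phi}$, extended by zero for $y\notin(-1,1)^d$, where
\[
A(t,y)=a\chi(y)\Big[1-(1-\eta)\chi(y)^2\frac{\Lambda_m(t)}{\Lambda_m(T)}\Big]^{-\lambda/(2\delta)},\qquad
a^2=\frac{1-\eta}{2^{d+1}\delta\Lambda_m(T)} .
\]
The bracket is at least $\eta$. Direct computation gives
\begin{equation}\label{Aeq}
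A_t=\lambda g\rho^{-d}|A|^2A,\qquad \|A(t,\cdot)\|_{C^2}\le Ca,\qquad \int_0^Tg\|V\|_\infty^2\,dt\le\frac1{2\delta\eta}.
\end{equation}

Since $\sigma'(x)=\arcsin x$, we have
\[
\dot V=\rho^{-d/2}e^{\rmi\Phi}\Big[A_t+2\rmi k\sum_j\sqrt{1-y_j^2}\,A-\frac k\rho\,(2y\cdot\nabla A+dA)\Big].
\]
For $m$ large in terms of $\chi$, all sites that matter have $y$ in a fixed compact subset of $(-1,1)^d$. There,
\[
\Phi(n\pm e_j)-\Phi(n)=\pm\sigma'(y_j)+\frac{\sigma''(y_j)}{2\rho}+O(\rho^{-2}).
\]
Using $\sin\sigma'(x)=x$ and $\sigma''\cos\sigma'=1$, we get
\[
V_{n+e_j}+V_{n-e_j}=\rho^{-d/2}e^{\rmi\Phi}\Big[2\sqrt{1-y_j^2}\,A+\frac{\rmi}\rho\,(2y_j\partial_jA+A)+O(a\rho^{-2})\Big].
\]
By \eqref{Aeq}, all the explicit terms cancel in $R=\dot V-\rmi kHV-\lambda g\cN(V)$. The remainder is supported on $O(\rho^d)$ sites. Hence
\[
\|R\|_2\le Cka\rho^{-2},\qquad \int_0^T\|R\|_2\,dt\le Ca/m .
\]

Lemma~\ref{shadow} yields a solution on $[0,T)$ with $\|v(0)-V(0)\|_2\le Ca/m$. The sequence $V(0)$ is supported in $I$, and a Riemann sum gives $\|V(0)\|_2^2=a^2(\int\chi^2+O(1/m))$. Consequently
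\[
2\delta\Lambda_m(T)P^+(m,T)\ge(1-\eta)^2-C/m ,
\]
uniformly in $k,\gamma,T$. Since $\eta$ is arbitrary, this gives $\alpha_m\to1$, with $\alpha_m\ge1/2$ for all $m\ge m_0$, say.

If $m<m_0$, some site of a cube of side $m_0$ carries at least a fraction $m_0^{-d}$ of the power in that cube. By translation invariance, $P^+(m,T)\ge m_0^{-d}P^+(m_0,T)$. As $\Lambda_m\ge\Lambda_{m_0}$, we may take $\alpha_m=m_0^{-d}/2$.
\end{proof}

\paragraph{Corollary \ref{cor1}}
\begin{proof}
If $\gamma>0$, then $\Lambda_m(\infty)=\infty$. If $\gamma=0$ and $d=1$, then $\Lambda_m(T)=(4k)^{-1}\ln(1+4kT/m)$. If $d=1$ and $\gamma\uparrow0$, then $\Lambda_m(\infty)\to\infty$ by monotone convergence. If $\gamma=0$ and $d\ge2$, then $\Lambda_m(\infty)=m^{1-d}/(4k(d-1))$. Insert these facts in Theorems~\ref{upper} and \ref{sharp}.
\end{proof}

\paragraph{Lemma \ref{L4}}
\begin{proof}
Complex conjugation exchanges the two signs. Let $\|f\|_2=1$ and $u=\cT(t)f$. Since $\|u\|_4\le1$, we may assume that $k\theta\ge1$.

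On $\bbZ^d$ we use the Strichartz estimate of Stefanov and Kevrekidis \cite{SK}:
\[
\|e^{\rmi tH}f\|_{L^p(\bbR;\ell^r)}\le C\|f\|_2\quad\text{if}\quad p,r\ge2,\quad \frac1p+\frac d{3r}\le\frac d6,\quad (p,r,d)\ne(2,\infty,3).
\]
Take $r=4$ and $p=4/\nu$, with $\nu=\min\{d,3\}/3$. Rescaling time and applying H\"older's inequality gives $\int_0^\theta\|u\|_4^4\,dt\le C\theta(k\theta)^{-\nu}$, as required.

On $\bbZ_N$, put $L=(1+k\theta)^{1/3}$, so that $k\theta\ge L^3/2$. Write $f_n=N^{-1/2}\sum_\xi a_\xi e^{\rmi\xi n}$, where frequencies are multiples of $2\pi/N$ modulo $2\pi$ and $\sum|a_\xi|^2=1$. Parseval's identity for $u^2$ gives
\[
\|u\|_4^4=\frac1N\sum_\zeta|F_\zeta(t)|^2,\qquad
F_\zeta=\sum_\xi a_\xi a_{\zeta-\xi}e^{\rmi t\Omega_\zeta(\xi)},\qquad
\Omega_\zeta(\xi)=4k\cos\frac\zeta2\,\cos\Big(\xi-\frac\zeta2\Big).
\]
At most $C(1+N/L)$ frequencies $\zeta$ satisfy $|\cos(\zeta/2)|\le1/L$. Since $|F_\zeta|\le1$, they contribute at most $C\theta(1/N+1/L)$ to the time integral.

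Fix any other $\zeta$. If $\Omega_\zeta(\xi)$ lies in a given interval of length $1/\theta$, then $\cos(\xi-\zeta/2)$ lies in an interval of length $L/(4k\theta)\le L^{-2}$. This confines $\xi$ to two arcs of length at most $C/L$, which contain at most $C(1+N/L)$ frequencies. By this count and Schur's test,
\begin{align*}
\int_0^\theta|F_\zeta|^2dt&\le e\int_{\bbR}e^{-t^2/\theta^2}|F_\zeta|^2dt
\le C\theta\sum_{\xi,\xi'}|a_\xi a_{\zeta-\xi}|\,|a_{\xi'}a_{\zeta-\xi'}|\,e^{-\theta^2(\Omega_\zeta(\xi)-\Omega_\zeta(\xi'))^2/4}\\
&\le C\theta\Big(1+\frac NL\Big)\sum_\xi|a_\xi a_{\zeta-\xi}|^2 .
\end{align*}
Summing over $\zeta$ and dividing by $N$ again gives $C\theta(1/N+1/L)$, which is at most $2C\theta/\cV(\theta)$.
\end{proof}

\paragraph{Theorem \ref{lower}}
\begin{proof}
\emph{Step 1: the lower bound.} Cover $[0,T]$ by intervals of length $\theta$, starting from the endpoint where $g$ is largest. On the $j$th interval, $j\ge0$, we have $g\le e^{2\gamma_+T-2j}$. By Lemma~\ref{L4} and unitarity, the operator $\mathcal Gf=g^{1/4}\cT(t)f$ maps $\ell^2$ to $L^4((0,T);\ell^4)$ with norm at most $B^{1/4}$, where
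\[
B=Ce^{2\gamma_+T}\theta/\cV(\theta).
\]
Hence $\mathcal G\mathcal G^*$ maps $L^{4/3}\ell^{4/3}$ to $L^4\ell^4$ with norm at most $B^{1/2}$.

We use the Christ--Kiselev lemma \cite{CK}, in its Banach-valued form \cite[Lemma 2.4]{Tao}. It states that, for $p<q$, restricting the continuous kernel of an operator $L^p\to L^q$ to $t'<t$ increases the norm by at most a factor depending on $p$ and $q$. Duhamel's formula for $z=g^{1/4}v$ reads
\[
z(t)=(\mathcal G\psi^0)(t)+\lambda\int_0^tg(t)^{1/4}\cT(t-t')g(t')^{1/4}\cN(z(t'))\,dt' .
\]
Thus, for $t<\min\{T,\Tm\}$, the norm $X(t)=\|z\|_{L^4((0,t);\ell^4)}$ satisfies
\[
X\le B^{1/4}P^{1/2}+CB^{1/2}X^3 .
\]
If $BP$ is small enough in terms of $\delta$, continuity gives $X\le2B^{1/4}P^{1/2}$. Then \eqref{bal} gives
\[
\|v(t)\|_2^2=P+2\delta X^4\le P(1+32\delta BP)\le2P ,
\]
so $\Tm>T$. This proves the left inequality in \eqref{least}. For $\gamma<0$, letting $T\to\infty$ proves the decay statement.

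\emph{Step 2: a traveling ansatz.} In Steps 2--4 we work on $\bbZ^d$, with any $\theta>0$ such that $|\gamma|\theta\le1$, and $L=(1+k\theta)^{1/3}$. We construct a solution with
\begin{equation}\label{goal}
\Tm=\theta,\qquad P\le CL^d/\theta .
\end{equation}
Let $G=\int_0^\theta g\,dt\ge e^{-2}\theta$. For $0\le t<\theta$, set
\[
\tau=\frac1G\int_t^\theta g\,dt'\in(0,1],\qquad y_j=\frac{n_j+2k(\theta-t)}L,\qquad V_n=G^{-1/2}\,\rmi^{n_1+\dots+n_d}\,U(\tau,y).
\]
Substitution gives
\begin{equation}\label{res}
R_n=G^{-1/2}\,\rmi^{n_1+\dots+n_d}\,\dot\tau\,\cR(U),\qquad \cR(U)=U_\tau+\lambda\cN(U)-b(\tau)\cD U .
\end{equation}
Here $b=kG/(gL^3)\in[0,e^2]$ and, by Taylor's formula,
\[
\cD U=L^3\sum_j\Big[U\Big(y+\frac{e_j}L\Big)-U\Big(y-\frac{e_j}L\Big)-\frac2L\partial_jU(y)\Big]
=\frac12\sum_j\int_{-1}^1(1-|r|)^2\,\partial_j^3U\Big(y+\frac{re_j}L\Big)dr .
\]

Fix an integer $J\ge1+2K/(3\delta)$, and put $q=12(J+1)$ and $\kappa=1-3/q\ge3/4$. We write $F\in\cS(a,M)$ if $F$ vanishes for $|y|\ge C$ and has continuous derivatives satisfying
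\[
|\partial_y^\alpha F(\tau,y)|\le C\tau^{a-|\alpha|/q}\qquad(|\alpha|\le M,\ 0<\tau\le1).
\]
As always, $C$ depends only on $\delta$ and $d$. The exponents $a$ add under multiplication. Since $L\ge1$, the operator $b\cD$ maps $\cS(a,M)$ to $\cS(a-3/q,M-3)$.

Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Define
\[
Y=\chi(y)^2\tau+|y|^q,\qquad U_0=(2\delta)^{-1/2}\chi\,Y^{-\lambda/(2\delta)} .
\]
Then $\partial_\tau U_0+\lambda\cN(U_0)=0$ and $|U_0|^2=Y_\tau/(2\delta Y)\le1/(2\delta\tau)$. We have $Y\ge\tau$ everywhere. For $|\alpha|\le q$, we have $|\partial_y^\alpha Y|\le CY^{1-|\alpha|/q}$ on $|y|\le1$, and $|\partial_y^\alpha Y|\le CY$ elsewhere. So, for each fixed complex exponent $p$,
\begin{equation}\label{Yp}
|\partial_y^\alpha Y^p|\le C_p\,Y^{\re p}\,\tau^{-|\alpha|/q}\qquad(|\alpha|\le q).
\end{equation}
In particular, $U_0\in\cS(-1/2,3J+3)$.

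\emph{Step 3: refinement.} We construct $U_0,\dots,U_J$ such that
\begin{equation}\label{ind}
U_j-U_0\in\cS\big(\kappa-\tfrac12,\,3(J-j)+3\big),\qquad
\cR(U_j)\in\cS\big((j+1)\kappa-\tfrac32,\,3(J-j)\big).
\end{equation}
This holds for $j=0$, because $\cR(U_0)=-b\cD U_0$. Assume it for some $j<J$, and put $F=-\cR(U_j)$. We solve
\[
W_\tau+\lambda(2|U_0|^2W+U_0^2\overline W)=F .
\]
With $W=Y^{-\lambda/(2\delta)}Z$ and $f=Y^{\lambda/(2\delta)}F$, this becomes $Z_\tau+\frac{\lambda Y_\tau}{\delta Y}\re Z=f$. Differentiation shows that a solution is
\[
W(\tau)=Y(\tau)^{-\lambda/(2\delta)}\int_0^\tau\Big[f(\tau')-\frac\lambda\delta\Big(1-\frac{Y(\tau')}{Y(\tau)}\Big)\re f(\tau')\Big]d\tau' .
\]
In this formula $F(\tau')$ and $\overline{F(\tau')}$ are integrated against linear combinations of kernels $Y(\tau')^pY(\tau)^{-p'}$, with $\re p=\re p'\in\{1/2,3/2\}$. Since $Y(\tau')\le Y(\tau)$, estimate \eqref{Yp} bounds the derivative $\partial_y^\alpha$ of each kernel by $C(\tau')^{-|\alpha|/q}$. Therefore, for $|\alpha|\le3(J-j)$,
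\[
|\partial_y^\alpha W|\le C\int_0^\tau(\tau')^{(j+1)\kappa-3/2-|\alpha|/q}\,d\tau' .
\]
The exponent is at least $-1/2-3(J+1)/q=-3/4$. So the integral converges, and $W\in\cS((j+1)\kappa-1/2,\,3(J-j))$.

Set $U_{j+1}=U_j+W$. Then
\[
\cR(U_{j+1})=\lambda\big[\cN(U_j+W)-\cN(U_j)-2|U_0|^2W-U_0^2\overline W\big]-b\cD W .
\]
Up to conjugation, each term in the bracket is a product of three factors: $W$; one of $W$ and $U_j-U_0$; and one of $U_0$, $W$ and $U_j-U_0$. Its exponent is thus at least
\[
\big((j+1)\kappa-\tfrac12\big)+\big(\kappa-\tfrac12\big)-\tfrac12=(j+2)\kappa-\tfrac32 .
\]
The term $b\cD W$ has this same exponent and loses three derivatives. This proves \eqref{ind} for $j+1$.

\emph{Step 4: the exact solution.} Take $U=U_J$, which is $C^1$ in $(\tau,y)$. By \eqref{ind}, $\|U\|_\infty^2\le1/(2\delta\tau)+C\tau^{\kappa-1}$. Since $\dot\tau=-g/G$,
\[
\exp\Big(K\int_0^tg\|V\|_\infty^2\,dt'\Big)\le C\tau^{-K/(2\delta)} .
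\]
At each time, $V$ and $R$ are supported on at most $CL^d$ sites. By \eqref{res} and \eqref{ind},
\[
E\le CG^{-1/2}L^{d/2}\int_0^1\tau^{(J+1)\kappa-3/2-K/(2\delta)}\,d\tau\le CG^{-1/2}L^{d/2},
\]
because the choice of $J$ makes the exponent nonnegative. Also $\|V(0)\|_2\le CG^{-1/2}L^{d/2}$. Lemma~\ref{shadow} gives a solution on $[0,\theta)$ with $P\le CL^d/\theta$.

At the site $n=0$ we have $(\tau,y)\to(0,0)$ as $t\uparrow\theta$, so $|U_0|\to\infty$. Both $U_J-U_0$ and $v-V$ stay bounded. Hence $|v_0(t)|\to\infty$, which proves \eqref{goal}.

\emph{Step 5: conclusion.} Let $\theta=\min\{T,1/|\gamma|\}$ again. We first obtain data with $\Tm\le\theta$ and $P\le C\cV(\theta)/\theta$. On $\bbZ^d$ with $d\le3$, this is \eqref{goal}. For $d>3$, apply \eqref{goal} with $\min\{\theta,1/k\}$ in place of $\theta$.

For $\bbZ_N$, note that the sequences $V(t)$ and $R(t)$ built on $\bbZ$ are supported in an interval of length $C_0L$, with $C_0=C_0(\delta)\ge1$. If $N>C_0L$, their translates by multiples of $N$ have disjoint supports. The periodization of $V$ then has the periodization of $R$ as its residual, with unchanged norms, and Step 4 applies on the ring. If $N\le C_0L$, take constant data with $|\psi_n^0|^2=1/(2\delta G)$. They collapse at time $\theta$ and have power $N/(2\delta G)\le C\cV(\theta)/\theta$.

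This proves the right inequality in \eqref{least} for $\gamma\le0$. For $\gamma>0$, prescribe the data just found as $\psi(T-\theta)$ and solve \eqref{dnls} backward. The solution collapses by time $T$, and \eqref{bal} gives
\[
\|\psi(0)\|_2^2\le e^{-2\gamma(T-\theta)}\|\psi(T-\theta)\|_2^2\le Ce^{-2\gamma T}\cV(\theta)/\theta .\qedhere
\]
\end{proof}

\paragraph{Corollary \ref{cor2}}
\begin{proof}
Let $p(\theta)=\cV(\theta)/\theta$ and $M=PT_P\ge1$. Since $k/P\ge M^2-1$, we have $1+kT_P\ge M^3-M+1\ge M^3/2$. If $M<N$, then also $1+kT_P\le M^3$. It follows that $2^{-1/3}P\le p(T_P)\le P$. Moreover, $p(A\theta)\le A^{-2/3}p(\theta)$ for $A\ge1$. Thus $p(\theta)/P$ is as large as we wish for $\theta\le cT_P$, and as small as we wish for $\theta\ge CT_P$, with suitable $c$ and $C$. Theorem~\ref{lower} now gives all the claims for $\gamma\le0$. For $\gamma>0$, it gives $P^-(T)\to0$ as $T\to\infty$.
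\end{proof}

\paragraph{Theorem \ref{airy}}
\begin{proof}
Constants may now depend on all the fixed quantities.

\emph{Step 1: the linear flow.} With $x=2kt$, the group $\cT(t)$ acts by convolution with $\prod_j\rmi^{n_j}J_{n_j}(x)$, where $J_l$ is the Bessel function. The identity $\sum_l(1+l^2)J_l(x)^2=1+x^2/2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{poly}
\|\cT(t)F\|_\infty\le C(1+|t|)^d\|F\|_\infty,\qquad
\|\cT(t)F-F\|_\infty\le C(1+|t|)^{d+1}\|HF\|_\infty .
\end{equation}

Put $\mathcal A(y)=2^{1/3}\Ai(2^{1/3}y)$. This function is uniformly continuous and vanishes at $\pm\infty$. We use two known facts. First, $x^{1/3}J_l(x)-\mathcal A((l-x)/x^{1/3})\to0$ as $x\to\infty$, uniformly when $(l-x)/x^{1/3}$ is bounded \cite[Eq.~10.19.8]{DLMF}. Second, $|J_l(x)|\le C|x^2-l^2|^{-1/4}$ for integers $l\ge0$ and $x>0$ \cite{Kra}. Together with $J_{-l}=(-1)^lJ_l$, they imply
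\[
x^{1/3}\,\rmi^lJ_l(x)=\sum_{\omega=\pm1}\rmi^{\omega l}\mathcal A\Big(\frac{\omega l-x}{x^{1/3}}\Big)+o(1),
\]
uniformly in $l\in\bbZ$. We convolve with $\phi\in\ell^1$ and use uniform continuity and dominated convergence. Uniformly in $n$,
\begin{equation}\label{lin}
x^{d/3}(\cT(t)\phi)_n=\sum_{\omega\in\{\pm1\}^d}\hat\phi_\omega\,\rmi^{\omega\cdot n}\prod_j\mathcal A\Big(\frac{\omega_jn_j-x}{x^{1/3}}\Big)+o(1).
\end{equation}
Any term with $\omega_jn_j\le0$ for some $j$ is $o(1)$, so at most one term matters at each site.

Let $t_*$ be the explicit term on the right of \eqref{law}, and let $f=\varepsilon e^{\gamma t_*}\cT(t_*)\phi$. We have $t_*\sim\gamma^{-1}\ln(1/\varepsilon)$. Also, $\rmi^{\omega\cdot n}$ changes sign when $n_j$ increases by $2$. Hence \eqref{lin} gives, as $\varepsilon\to0$,
\begin{equation}\label{fprop}
\|f\|_\infty^2\to\frac\gamma\delta,\qquad \sup_{n,j}|f_{n+e_j}+f_{n-e_j}|\to0 .
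\end{equation}

\emph{Step 2: comparison with the uncoupled lattice.} The function $\zeta(r)=e^{\gamma t_*}\cT(-r)v(t_*+r)$ solves
\begin{equation}\label{zeta}
\zeta'=\lambda e^{2\gamma r}\,\cT(-r)\cN(\cT(r)\zeta),\qquad \zeta(-t_*)=f .
\end{equation}
Fix $\eta>0$. For $r\le-\eta$ and small $\varepsilon$, define
\[
Z_n(r)=f_n\Big(1-\frac\delta\gamma e^{2\gamma r}|f_n|^2\Big)^{-\lambda/(2\delta)} .
\]
Then $Z'=\lambda e^{2\gamma r}\cN(Z)$ and $\|Z(-t_*)-f\|_\infty\to0$. On the disc of radius $\|f\|_\infty$, both $Z_n$ and $\cN(Z_n)$ are odd Lipschitz functions of $f_n$, uniformly in $r\le-\eta$ and small $\varepsilon$. By \eqref{fprop},
\[
\sup_{r\le-\eta}\big(\|HZ\|_\infty+\|H\cN(Z)\|_\infty\big)\to0 .
\]
By \eqref{poly}, $Z$ therefore satisfies the differential equation in \eqref{zeta} up to an $\ell^\infty$ error $o(1)\,e^{2\gamma r}(1+|r|)^{4d+1}$. On bounded subsets of $\ell^\infty$, the right-hand side of \eqref{zeta} has Lipschitz constant $Ce^{2\gamma r}(1+|r|)^{4d}$. Both weights are integrable on $(-\infty,0]$. Gronwall's inequality and a continuity argument show that $\zeta$ exists up to $r=-\eta$ for small $\varepsilon$, and that
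\[
\sup_{-t_*\le r\le-\eta}\|\zeta(r)-Z(r)\|_\infty\to0 .
\]
In particular, $\Tm>t_*-\eta$.

\emph{Step 3: collapse.} By Step 2 and \eqref{poly},
\[
\|\psi(t_*-\eta)\|_\infty^2=e^{-2\gamma\eta}\|Z(-\eta)\|_\infty^2+o(1)\to\frac{\gamma}{\delta(e^{2\gamma\eta}-1)} .
\]
Apply Theorem~\ref{upper} with $m=1$ and initial time $t_*-\eta$. It gives
\[
\limsup_{\varepsilon\to0}\Lambda_1(\Tm-t_*+\eta)\le6^d\,\frac{e^{2\gamma\eta}-1}{2\gamma}.
\]
The function $\Lambda_1$ is continuous and strictly increasing, with $\Lambda_1(0)=0$. Letting $\eta\downarrow0$, and recalling that $\Tm>t_*-\eta$, we conclude that $\Tm-t_*\to0$.
\end{proof}

\end{document}
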